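# Disappearance and first return of revival signatures in the moments of a generic Kerr-like medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ideal Kerr medium, periodic bursts in the $q$th moment of a field quadrature identify the fractional revivals of order $q$. We follow these signatures in a medium with generic higher-order susceptibilities, from $t=0$ to their first Poincaré recurrence. For a coherent state with $\nu$ photons they last until a power-law time, whose exponent we determine, and then disappear. They first return with height $h$ at the time $\exp[(\Lambda(h)+o(1))\sqrt\nu\,]$, where $\Lambda$ is explicit and is the same for every order and for the overlap with the initial state. The returning bursts obey the selection rule of fractional revivals, with universal heights. The results are proved for almost every sequence of susceptibilities.

## I. Introduction

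A wave packet in a system with a nonlinear spectrum collapses, splits into regularly spaced copies of itself, and reassembles [1,2]. These revivals and fractional revivals are governed by the quadratic term in the expansion of the spectrum. Higher terms distort them and produce super-revivals on longer time scales [3,4].

Sudheesh, Lakshmibala and Balakrishnan [5] showed that fractional revivals can be identified without reconstructing the state. For a coherent state evolving under $\hbar\chi a^{\dagger2}a^2$, the moments of the quadratures are static except for short bursts, and a fractional revival of order $q$ first appears in the $q$th moment. Later work has treated other initial states, other observables and optical tomograms [6]. The calculation in [5] depends on the exact periodicity of a quadratic spectrum. Higher-order susceptibilities, however small, generically destroy this periodicity.

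The recurrence theorem [7] ensures that the signatures eventually come back, but does not say when. Estimates of recurrence times mostly concern averages over infinite time. Campos Venuti [8] computed the mean recurrence time of the fidelity in a Gaussian approximation, and lower bounds on mean recurrence times were proved in [9]. A saddle-point estimate involving $\ln I_0$ appears in [10], and Bessel functions also enter a recent study of large deviations of expectation values [11].

The *first* recurrence is harder, because every earlier time has to be excluded. Kotowski and Oszmaniec [12] obtained a general upper bound $(C/\epsilon)^d$, in units of an escape time, for the return of a $d$-level state to within a small distance $\epsilon$. They also proved a lower bound $(c/\epsilon)^d$ for a uniform superposition of levels with independent random energies. The two constants differ, and expectation values are listed there as an open direction. The levels under a wave packet are far from independent: they lie on a smooth curve, which is why revivals occur at all.

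In this paper we determine the exact exponent of the first recurrence time for such a smooth spectrum, both for the moments and for the state. Once the super-revivals have ended, a signature first regains the height $h\in(0,1)$ at a time $T$ with

$$
\frac{\ln T}{\sqrt\nu}\to\Lambda(h)=\sup_{\lambda\ge0}\,[\lambda h-\Psi(\lambda)],\qquad 
\Psi(\lambda)=\int_{-\infty}^{\infty}\ln I_0\big(\lambda g(y)\big)\,dy. \tag{1}
$$

Here $g(y)=e^{-y^2/2}/\sqrt{2\pi}$, and $I_0$ is the modified Bessel function. A rate of this form is to be expected for independent phases [10,11]. What is new is the proof that it governs the first return for a smooth spectrum, that nothing returns earlier, and that the late bursts obey the selection rule of [5].

Section II introduces the model and treats times that are polynomial in $\nu$. Section III derives the estimates for all longer times. In Section IV we assemble the results and discuss them.

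## II. Revivals and their disappearance

Consider the Hamiltonian

$$
H=\hbar\chi\sum_{j\ge1}u_jL^{2-j}a^{\dagger j}a^j,\qquad |u_j|\le1. \tag{2}
$$

The coefficient $u_1$ sets the mode frequency and $u_2$ the Kerr nonlinearity. The higher terms become comparable to the Kerr term at photon numbers of order $L$. The model of [5] has $u_2=1$ and all other $u_j=0$. With time in units of $1/\chi$, the level frequencies are

$$
E_n=\sum_{j=1}^{n}u_jL^{2-j}j!\binom nj. \tag{3}
$$

The initial state is the coherent state $|\alpha\rangle$, with $\alpha=\sigma e^{i\phi_0}$ and $\nu=\sigma^2$ an integer tending to infinity. We put $L=\lfloor\nu^\gamma\rfloor$, where $\gamma>1$ is fixed and $2\gamma$ is not an integer. Probabilities refer to independent $u_j$, uniform on $[-1,1]$, and one sequence serves for all $\nu$. Constants may depend on fixed parameters, and in this section on the $u_j$, but never on $\nu$ or $t$.

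Let $p_n=e^{-\nu}\nu^n/n!$ and $\theta_n=tE_n$, and define

$$
S_l(t)=\sum_np_ne^{-i\Theta_n},\qquad 
\Theta_n=\begin{cases}\theta_{n+l}-\theta_n,&l\ge1,\\ \theta_n,&l=0.\end{cases} \tag{4}
$$

Thus $S_0=\langle\alpha|\psi(t)\rangle$. The weights are unimodal, satisfy $p_n\le1/\sigma$, and obey the local limit theorem $\sigma p_n=g((n-\nu)/\sigma)+o(1)$.

For $l\ge1$, expansion in number states gives

$$
\langle a^{\dagger k}a^{k+l}\rangle=\nu^k\alpha^l\sum_np_ne^{-i(\theta_{n+k+l}-\theta_{n+k})}=\nu^k\alpha^l\,[S_l+O(1/\sigma)],
$$

since $\sum_n|p_n-p_{n-k}|=O(1/\sigma)$. Normal ordering the powers of $x_\vartheta=(ae^{-i\vartheta}+a^\dagger e^{i\vartheta})/\sqrt2$ then yields, uniformly in $t$,

$$
\frac{\langle x_\vartheta^m\rangle}{(\nu/2)^{m/2}}=\binom m{m/2}+2\sum_{0\le j<m/2}\binom mj\,\mathrm{Re}\big[e^{i(m-2j)(\phi_0-\vartheta)}S_{m-2j}\big]+O(1/\sigma). \tag{5}
$$

The first term, understood to vanish for odd $m$, is the plateau between bursts. The harmonic $S_q$ first appears in the $q$th moment, and we call $|S_q|$ the *height of the signature of order $q$*.

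We restrict the sums (4) to the window $W=\{n:|n-\nu|\le\sigma\ln\nu\}$, which has $N\le3\sigma\ln\nu$ points. By Chebyshev's inequality this changes $S_l$ by $o(1)$ uniformly in $t$, and so affects none of our conclusions. For $n\le2\nu$, Eq. (3) gives $|E_n|\le L^2$. Hence $|dS_l/dt|\le2L^2$, and it suffices to control $S_l$ on a time grid of spacing $L^{-3}$.

**Polynomial times.** Fix $A$ and let $t\le L^A$. The terms $j>D$ in (3) total at most $2L^2(2\nu/L)^{D+1}$, which is $o(L^{-A})$ for a large fixed $D$. We may therefore replace $E_n$ by a polynomial $E(n)$ of degree $D$. Almost surely no $u_j$ vanishes, and then on $W$

$$
E^{(k)}(x)=k!\,u_kL^{2-k}(1+o(1)),\qquad |f^{(k)}(x)|\asymp L^{1-k}, \tag{6}
$$

where $f(x)=E(x+l)-E(x)$, $l\ge1$ and $1\le k<D$.

Let $\kappa=E_{\nu+1}-2E_\nu+E_{\nu-1}=2u_2+o(1)$. On $W$ we have $f(n)=f(\nu)+l\kappa(n-\nu)+O(N^2/L)$. Summing the Poisson series gives, for any fixed $\delta>0$,

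$$
|S_l(t)|=e^{-\nu(1-\cos l\kappa t)}+o(1),\qquad 0\le t\le\nu^{-1-\delta}L. \tag{7}
$$

These are the bursts of [5], with revival time $2\pi/|\kappa|$.

Now let $K\ge1$ be the integer with $K+1<2\gamma<K+2$, and set

$$
t_*=L^K\sigma^{-(K+1)}. \tag{8}
$$

Bursts of full height occur almost up to $t_*$. To see this, put $a_k=f^{(k)}(\nu)/k!$ and start from $t=\nu^{-\delta}t_*$, with $\delta$ so small that $L^{K-1}=o(t)$. For $k=K,K-1,\dots,1$ in turn, increase $t$ by less than $2\pi/|a_k|$ so that $ta_k\in2\pi\mathbb Z$. The later steps change $ta_k$ by $O(1/L)$, which is harmless because $N^K/L\to0$. The Taylor remainder is $O(tL^{-K}N^{K+1})=o(1)$. All the phases in $W$ are therefore aligned, and

$$
|S_l(t)|\to1\quad\text{at some time } t\sim\nu^{-\delta}t_*. \tag{9}
$$

Beyond $t_*$ we use the derivative tests for exponential sums [13]. Suppose that $|F^{(k)}|\asymp\xi$ on an interval of length at most $N$. The sum of $e^{iF(n)}$ over this interval is $O(N\xi^{1/2}+\xi^{-1/2})$ for $k=2$. For $k\ge3$ and any $\epsilon>0$, it is

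$$
O\Big(N^{1+\epsilon}\big[\xi^{1/(k(k-1))}+N^{-1/(k(k-1))}+(N^k\xi)^{-2/(k^2(k-1))}\big]\Big).
$$

By partial summation, $S_l\to0$ uniformly whenever $\sigma^{-k+\delta}\le\xi\le\sigma^{-\delta}$. By (6), for $l\ge1$ this condition reads

$$
L^{k-1}\sigma^{-k+\delta}\le t\le L^{k-1}\sigma^{-\delta}.
$$

For small $\delta$ these intervals overlap for all $k\ge K+1$, because $2\gamma<K+2$. The first of them begins at $\sigma^\delta t_*$. For $l=0$ every endpoint is divided by $L$. Consequently, for every $A$ and $\delta>0$,

$$
\sup_{\nu^\delta t_*\le t\le L^A}|S_l(t)|\to0\quad(l\ge1),\qquad 
\sup_{\nu^\delta t_*/L\le t\le L^A}|S_0(t)|\to0. \tag{10}
$$

## III. Moments at long times

As time passes, more of the terms in (3) wind around the circle. We shall show that the probability of a burst then falls faster than the number of opportunities for one grows, until the probability reaches its value for independent phases.

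We use two ensembles. Under $\mathbb P_\infty$ the $\theta_n$ are independent and uniform on the circle, and hence so are the $\Theta_n$ for each fixed $l$. Under $\mathbb P_J$,

$$
\theta_n=\beta_n+\sum_{j=1}^Jv_j\binom nj,
$$

with independent uniform angles $v_j$ and arbitrary fixed $\beta_n$. All our estimates are uniform in $\beta$.

If $t\ge L^{J-1}$ and $j\le J$, then $tL^{2-j}j!\,u_j$ is uniform on an interval longer than $2\pi$. Its density modulo $2\pi$ is thus at most twice the uniform density. Conditioning on the $u_j$ with $j>J$, we obtain for any event $\mathcal E$ determined by the phases modulo $2\pi$

$$
\mathrm{Prob}(\mathcal E\text{ at time }t)\le2^J\sup_\beta\mathbb P_J(\mathcal E),\qquad t\ge L^{J-1}. \tag{11}
$$

**Integer relations.** A polynomial of degree $D$ in the quantities $|S_l|^2$ is a linear combination of characters $e^{ic\cdot\theta}$, where $c$ is an integer vector with $\sum c_n=0$ and $\|c\|_1\le4D$. The $\mathbb P_J$ average of such a character vanishes unless

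$$
M_j(c)\equiv\sum_nc_n\binom nj=0\qquad(0\le j\le J), \tag{12}
$$

that is, unless $c$ annihilates all polynomials of degree at most $J$.

Suppose that $c\ne0$ satisfies (12) and is supported in an interval of length $B\ge4$. We claim that

$$
J\ge4+\sqrt{3B}\,\ln B\quad\Longrightarrow\quad\|c\|_1\ge B^3/2. \tag{13}
$$

This is a form of the bound of Borwein, Erdélyi and Kós on multiple zeros of polynomials [14], and has a short proof. Translate $c$ so that its first nonzero entry is $c_0$. With $k=\lceil\sqrt{3B}\ln B\rceil$ and the Chebyshev polynomial $T_k$, put

$$
G(x)=(1-x)\Big(1-\frac x2\Big)\Big(1-\frac x3\Big)\,T_k\Big(\frac{B+3-2x}{B-3}\Big)\Big/T_k\Big(\frac{B+3}{B-3}\Big).
$$

The denominator is at least $\frac12e^{2k\sqrt{3/B}}\ge\frac12B^6$. Thus $G(0)=1$, and $|G(n)|\le2B^{-3}$ for integers $1\le n\le B$. Since $\deg G\le J$, we have $\sum c_nG(n)=0$. Hence $1\le|c_0|\le2B^{-3}\|c\|_1$, which proves (13).

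Under the condition on $J$ in (13), a polynomial of degree $D<B^3/8$ in the squared moduli therefore has *exactly the same average* under $\mathbb P_J$ and $\mathbb P_\infty$, provided that its phases lie in an interval of length $B$. The same is true for sums over part of $W$.

**Intermediate times.** Fix $\epsilon\in(0,1)$ and $l\ge0$, and let $J_1=\lceil\sigma^{0.51}\rceil$. We bound $\mathbb P_J(|S_l|\ge\epsilon)$ for $J\le J_1$ in two ranges.

First let $3\le J\le(\ln\nu)^{1.2}$, and put $d=\min(J-1,\lfloor(\ln\nu)^{2/3}\rfloor)$. Let $V_{k,d}(N)$ count the solutions of $\sum_{i\le k}n_i^j=\sum_{i\le k}n_i'^{\,j}$, $1\le j\le d$, in an interval of $N$ integers. For integers $\tau\ge1$ and $k\ge d\tau$, Vinogradov's mean value theorem [15] states that

$$
V_{k,d}(N)\le(d\tau)^{6d\tau}(2d)^{4d(d+1)\tau}N^{2k-\frac12d(d+1)[1-(1-1/d)^\tau]}.
$$

Taking $\tau=d$ and $k=d^2$ gives $V_{k,d}(N)\le e^{Cd^3\ln d}N^{2k-0.3d^2}$.

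For $l\ge1$, the differences $P(x+l)-P(x)$ with $\deg P\le J$ exhaust the polynomials of degree at most $J-1$. By (12), only solutions of the Vinogradov system contribute to $\mathbb E_J|S_l|^{2k}$, and the same holds directly for $l=0$. Hence $\mathbb E_J|S_l|^{2k}\le\sigma^{-2k}V_{k,d}(N)$. Since $d\ln d=o(\ln\nu)$, Markov's inequality gives, for large $\nu$,

$$
\mathbb P_J(|S_l|\ge\epsilon)\le\Big(\frac{3\ln\nu}\epsilon\Big)^{2d^2}e^{Cd^3\ln d}N^{-0.3d^2}\le\sigma^{-d^2/4}. \tag{14}
$$

Next let $(\ln\nu)^{1.2}\le J\le J_1$. Divide the integers into blocks of length $b=\lfloor J^{1.9}\rfloor=o(\sigma)$. By (13) with $B=2b$, the contribution of one block to $S_l$ has the same absolute moment of order $2k$ as for independent phases, whenever $k\le b$. This moment is at most $k!\,(\sum_{\rm block}p_n^2)^k$, so the $L^{2k}$ norm of the contribution is at most $\sqrt{kb}\,\max_{\rm block}p_n$.

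By unimodality, the sum of the block maxima is at most $1/b+2/\sigma\le2/b$. Minkowski's inequality therefore gives $\|S_l\|_{2k}\le2\sqrt{k/b}$. Choosing $k=\lfloor\epsilon^2b/(4e^2)\rfloor$, we find

$$
\mathbb P_J(|S_l|\ge\epsilon)\le e^{-2k}\le\exp(-c\,\epsilon^2J^{1.9}). \tag{15}
$$

The interval $[L^{J-1},L^J]$ contains at most $L^{J+3}$ grid points. By (11), we must multiply (14) or (15) by $2^JL^{J+3}=e^{O(J\ln\nu)}$. In the first range, $d^2/J$ exceeds any prescribed constant once $J\ge J_0$ and $\nu$ is large, where $J_0$ is a suitable constant. In the second range, $J^{0.9}/\ln\nu\to\infty$. So the product is at most $\nu^{-3}$ for every $J_0\le J\le J_1$.

We sum over $J$, apply the Borel–Cantelli lemma, and use (10) for the earlier times. Almost surely,

$$
\sup_{\nu^\delta t_*\le t\le L^{J_1}}|S_l(t)|\to0\qquad(l\ge0). \tag{16}
$$

**Independent phases.** Put $R=I_1/I_0$. The function $\Psi'(\lambda)=\int gR(\lambda g)\,dy$ increases strictly from 0 to 1. Let $\lambda_h$ solve $\Psi'(\lambda_h)=h$. Then $\Lambda(h)=\lambda_hh-\Psi(\lambda_h)$ is continuous and strictly increasing.

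The local limit theorem, together with $\ln I_0(x)\le x$ for the tails, gives

$$
\sigma^{-1}\ln\mathbb E_\infty e^{\lambda\sigma\,\mathrm{Re}S_l}=\sigma^{-1}\sum_{n\in W}\ln I_0(\lambda\sigma p_n)\to\Psi(\lambda).
$$

Under the measure tilted by this exponential, $\mathrm{Re}\,S_l$ has mean $\Psi'(\lambda)+o(1)$ and variance $O(1/\sigma)$. Cramér's argument thus gives the rate $\Lambda(h)$ for the event $\mathrm{Re}\,S_l\ge h$. The law of $S_l$ is rotation invariant, and finitely many directions determine $|S_l|$ to any accuracy. Therefore

$$
\mathbb P_\infty(|S_l|\ge h)=e^{-\sigma[\Lambda(h)+o(1)]}. \tag{17}
$$

We also need the behavior of the other harmonics during a burst of order $q\ge1$. Define

$$
h_l=\begin{cases}\displaystyle\int g(y)\,R\big(\lambda_hg(y)\big)^{l/q}\,dy,&l=q,2q,3q,\dots,\\[4pt]0,&\text{all other } l\ge0.\end{cases} \tag{18}
$$

Tilt $\mathbb P_\infty$ by $\exp[\lambda_h\sigma\,\mathrm{Re}(e^{i\phi}S_q)]$. The phases then form $q$ independent chains, one for each residue modulo $q$, with uniform starting points. The increments $\theta_{n+q}-\theta_n$ are independent. Their exponentials have means of a common argument and of modulus $r_n=R(\lambda_h\sigma p_n)\le r\equiv R(\lambda_h)<1$, with $r_n=0$ outside $W$.

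If $l=sq>0$, the mean of $S_l$ has modulus $\sum_np_nr_nr_{n+q}\cdots r_{n+(s-1)q}$, which tends to $h_l$. For all other $l$ the mean vanishes, because each chain has an independent uniform overall phase.

Now reveal the phases in increasing order, and consider the step that reveals $\theta_i$. The terms of $S_l$ with $n+l<i$ are already fixed. For $n>i$, the conditional mean of $e^{-i\Theta_n}$ is unchanged if $l$ is a positive multiple of $q$. Otherwise its modulus is at most $r^{(n-i)/q}$, both before and after the step.

The martingale difference at this step is therefore bounded by $2\sum_{n\ge i-l}p_nr^{(n-i)/q}$. By Young's convolution inequality, the squares of these bounds sum to $O(\sum p_n^2)=O(1/\sigma)$. Azuma's inequality shows that the event $\big||S_l|-h_l\big|\ge\epsilon/2$ has tilted probability at most $4e^{-c\sigma}$, with $c>0$ independent of $\phi$.

For $\zeta>0$, the event $|S_q|\ge h-3\zeta$ is covered by finitely many events $\mathrm{Re}(e^{i\phi}S_q)\ge h-4\zeta$. On each of these, the density of $\mathbb P_\infty$ relative to the tilted measure is at most $e^{-\sigma[\Lambda(h)-4\lambda_h\zeta-o(1)]}$. For sufficiently small $\zeta$ it follows that

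$$
\mathbb P_\infty\big(|S_q|\ge h-3\zeta,\ \big||S_l|-h_l\big|\ge\epsilon/2\big)\le e^{-\sigma[\Lambda(h)+c/2]}. \tag{19}
$$

**Transfer to the smooth spectrum.** For a closed set $U\subset[0,1]$, let $U^\zeta$ be its closed $\zeta$-neighborhood. Define

$$
F_U(s)=\mathrm{Prob}\big(\sqrt{Y/\nu}\in U^\zeta\big),\qquad Y\sim\mathrm{Binomial}(\nu,s^2).
$$

This is a polynomial of degree at most $\nu$ in $s^2$, with values in $[0,1]$. By Hoeffding's inequality, $F_U\ge1-\rho$ on $U$ and $F_U\le\rho$ outside $U^{2\zeta}$, where $\rho=2e^{-2\zeta^4\nu}$. Since $\nu=\sigma^2$, the error $\rho$ is negligible on the scale of (17) and (19).

Equation (13) applies with $J=J_1$ and $B=\lceil3\sigma\ln\nu\rceil$, and $2\nu<B^3/8$. So $F_U(|S_q|)F_{U'}(|S_l|)$ has the same average in both ensembles, and

$$
\mathbb P_{J_1}(|S_q|\in U,\ |S_l|\in U')\le2\,\mathbb P_\infty(|S_q|\in U^{2\zeta},\ |S_l|\in U'^{\,2\zeta})+2\rho. \tag{20}
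$$

**Existence of a return.** Rarity of bursts gives only a lower bound on the recurrence time. For the upper bound we select times at which bursts are exactly uncorrelated.

Take $U=[h+2\zeta,1]$, $F=F_U(|S_l|)$ and $\mu=\mathbb E_\infty F$. By (17), $\mu\ge e^{-\sigma[\Lambda(h+2\zeta)+o(1)]}$. Every nonconstant character in $F$ has $|M_j(c)|\le Q\equiv4\nu(2\nu)^{J_1}=e^{o(\sigma)}$ for $j\le J_1$. By (13), it also has $M_j(c)\ne0$ for some $1\le j\le J_1$.

Consider the times

$$
t_m=\pi mL^{J_1},\qquad m\text{ prime},\qquad Q<m\le e^{\sigma[\Lambda(h+2\zeta)+\zeta]}.
$$

By Chebyshev's estimate for primes, their number $\Pi$ satisfies $\Pi\mu\ge e^{\zeta\sigma/2}$ for large $\nu$.

Condition on the $u_j$ with $j>J_1$. Since $L$ is an integer, the angles $w_j=\pi L^{J_1+2-j}j!\,u_j$ with $j\le J_1$ are independent and exactly uniform modulo $2\pi$. A character at time $t_m$ equals a constant times $\exp[im\sum_jw_jM_j(c)]$. Hence $F(t_m)$ has mean $\mu$.

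For distinct primes $m,m'$, a pair of characters contributes to the mean of $F(t_m)F(t_{m'})$ only if

$$
mM_j(c)+m'M_j(c')=0\qquad(1\le j\le J_1).
$$

Both primes exceed $Q$, so this forces $M_j(c)=M_j(c')=0$ for all these $j$, and hence $c=c'=0$. The variables $F(t_m)$ are thus uncorrelated. Each has variance at most $\mu$, because $0\le F\le1$.

By Chebyshev's inequality, their average exceeds $\mu/2$ except with probability $4/(\Pi\mu)$. Since $\mu/2>\rho$, we then have $|S_l(t_m)|\ge h$ for some $m$. Therefore

$$
\mathrm{Prob}\big(|S_l(t_m)|<h\text{ for all }m\big)\le4e^{-\zeta\sigma/2}. \tag{21}
$$

## IV. Results and discussion

The following statements concern the Hamiltonian (2) in the limit $\nu\to\infty$. For each fixed choice of their parameters, they hold for almost every sequence $(u_j)$. Equation (5) translates them into statements about all the quadrature moments.

**1. Survival and disappearance.** *For every $l\ge1$ the ideal Kerr signature (7) holds for $t\le\nu^{-1-\delta}L$, and for small $\delta>0$ bursts of asymptotically full height still occur at $t\sim\nu^{-\delta}t_*$. For every $l\ge0$ and $\delta>0$, $S_l\to0$ uniformly on $\nu^\delta t_*\le t\le e^{o(\sqrt\nu)}$.*

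The first assertion is (7) and (9). The second follows from the next result, since $\Lambda(h)>0$ for every $h>0$.

**2. First return.** *Let $l\ge0$, $0<h<1$ and $\delta>0$, and let $T_l(h)$ be the first time $t\ge\nu^\delta t_*$ at which $|S_l(t)|\ge h$. Then*

$$
\lim_{\nu\to\infty}\frac{\ln T_l(h)}{\sqrt\nu}=\Lambda(h). \tag{22}
$$

By (16), there is no return before $L^{J_1}$. For $\eta>0$, the grid from there up to $e^{\sigma[\Lambda(h)-\eta]}$ has at most $L^3e^{\sigma[\Lambda(h)-\eta]}$ points. By (11), (17) and (20), the probability that $|S_l|\ge h-\zeta$ at any one of them is at most $e^{-\sigma[\Lambda(h-3\zeta)-o(1)]}$. Here we have used $2^{J_1}=e^{o(\sigma)}$. For small $\zeta$ the total probability is summable in $\nu$, and the Borel–Cantelli lemma gives the lower bound in (22). The upper bound follows in the same way from (21), on letting $\zeta\to0$.

**3. Selection rule.** *Let $q\ge1$, $l\ge0$, $0<h<1$ and $\epsilon,\delta>0$. There is an $\eta>0$ such that, for large $\nu$, every time*

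$$
\nu^\delta t_*\le t\le e^{[\Lambda(h)+\eta]\sqrt\nu}\quad\text{with}\quad|S_q(t)|\ge h
$$

*satisfies $\big||S_l(t)|-h_l\big|<\epsilon$, where $h_l$ is given by (18).*

Times before $L^{J_1}$ are again excluded by (16). Apply (20) with $U=[h-\zeta,1]$ and $U'=\{s:|s-h_l|\ge\epsilon-\zeta\}$, where $\zeta<\epsilon/6$ is small. Then use (19) and (11). With $\eta=c/4$, the total probability of a violation on the grid is at most $e^{-\sigma(c/4-o(1))}$, which is summable.

Result 3 says that the selective identification proposed in [5] becomes valid again at the first recurrence. The first returning burst of order $q$ is invisible in every moment below the $q$th. It excites precisely the harmonics $q,2q,3q,\dots$, as a fractional revival into $q$ packets does. Their heights depend only on $h$ and $l/q$, and not on the medium. By Result 2, all orders return on the same exponential scale.

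A burst in the moments need not be a return of the state. The case $l=0$ of Result 3 shows that the overlap with $|\alpha\rangle$ is small during these late bursts. A similar separation occurs at early times when $1<\gamma<3/2$. Then $t_*/L=1/\nu$, so by (10) and (22) the overlap collapses at once and remains $o(1)$ at all subexponential times. The moments nevertheless display the full pattern (7) over many revival periods.

The rate $\Lambda$ can be compared with earlier estimates. Since $\ln I_0(x)<x^2/4$ for $x>0$, with asymptotic equality at small $x$,

$$
\Lambda(h)>2\sqrt\pi\,h^2,\qquad\Lambda(h)\sim2\sqrt\pi\,h^2\quad(h\to0).
$$

The Gaussian formula of [8] has the exponent $h^2/\sum p_n^2\sim2\sqrt\pi\,h^2\sqrt\nu$. It therefore describes the first return correctly as $h\to0$, but underestimates its exponent at every fixed height.

The discrepancy becomes unbounded as $h\to1$. To see this, write $\Lambda=\int[xR(x)-\ln I_0(x)]\,dy$ with $x=\lambda_hg(y)$. The integrand is $\frac12\ln(1+x)+O(\min(1,x))$, and $1-R(x)\asymp(1+x)^{-1}$. With $y_0=\sqrt{2\ln\lambda_h}$, these give $\Lambda\sim y_0^3/3$ and $1-h\asymp y_0/\lambda_h$. Hence

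$$
\Lambda(h)\sim\frac13\Big(2\ln\frac1{1-h}\Big)^{3/2}\qquad(h\to1).
$$

Results 2 and 3 extend beyond the model (2), because Section III allows arbitrary offsets $\beta_n$. Let $E_n^0$ be any deterministic spectrum that is bounded by a power of $\nu$ for $n\le2\nu$. Consider $E_n^0+L^{-s}E_n$, where $s$ is any fixed positive integer. After time is rescaled by $L^s$, only the grid spacing and the constant $J_0$ change. Both results therefore hold with $\nu^\delta t_*$ replaced by a sufficiently large power of $L$. This covers the ideal Kerr medium with generic corrections smaller than any prescribed power of $1/\nu$. The argument uses the randomness of only the first $\lceil\nu^{0.255}\rceil$ coefficients, although of order $\sqrt\nu$ levels are populated.

Our statements concern a lossless medium and the leading exponent at large $\nu$, and they hold for almost every medium. Establishing (22) for one explicitly specified spectrum remains open.
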